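# A short proof of the self-index theorem for toroidal attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barge and Sánchez-Gabites proved that a toroidal attractor of a homeomorphism of $\mathbb R^3$ has number-like self-index, and that it is an attractor of a flow exactly when this index is $\mathbb Z$. We give a short proof in which one divisibility relation yields the necessary conditions for both homeomorphisms and flows. We also reprove the existence of their uncountable families of non-attractors, computing the geometric indices with reflections.

## 1. Statements and earlier proofs

Throughout, *torus* means polyhedral solid torus in $\mathbb R^3$, and $X\Subset Y$ means $X\subset\operatorname{int}Y$. The genus $g(V)$ of a torus is the genus of its core. For tori $W\Subset V$, the *geometric index* $N(W,V)$ is the least number of points in which a meridian disc of $V$ meets a core of $W$ transversally. Piecewise linear (PL) embeddings preserve the index, and PL homeomorphisms of $\mathbb R^3$ preserve the genus.

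A compact set $K\subset\mathbb R^3$ is *cellular* if it has a neighbourhood basis of 3-cells. It is *toroidal* if it is not cellular and is the intersection of tori $T_0\Supset T_1\Supset\cdots$, called a *standard basis*. Put $N_j=N(T_{j+1},T_j)$. The *self-index* of $K$ is the group
$$\mathcal N(K)=\varinjlim\big(\mathbb Z\xrightarrow{N_0}\mathbb Z\xrightarrow{N_1}\cdots\big).$$
It is *number-like* if it is isomorphic to $\mathbb Z[1/d]$ for some integer $d\ge1$. The *genus* $g(K)$ is the least $g\le\infty$ such that $K$ has a standard basis with all $g(T_j)\le g$.

A *local homeomorphism* is an embedding $f$ of an open subset of $\mathbb R^3$ in $\mathbb R^3$. An *attractor* is a Lyapunov stable compact set $K=f(K)$ that attracts nearby points. Its basin is open, and for each compact $C$ in the basin, $f^n(C)$ eventually lies in any given neighbourhood of $K$. The same conventions apply to flows, which are only assumed continuous.

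**Theorem 1** (Barge and Sánchez-Gabites). *Let $K$ be a toroidal set.*

*(a) If $K$ is an attractor of a homeomorphism of $\mathbb R^3$, or just of a local homeomorphism, then $\mathcal N(K)$ is number-like.*

*(b) $K$ is an attractor of some flow on $\mathbb R^3$ if and only if $g(K)<\infty$ and $\mathcal N(K)\cong\mathbb Z$.*

*(c) If $K$ is an attractor of a homeomorphism of $\mathbb R^3$, then it is an attractor of some flow if and only if $\mathcal N(K)\cong\mathbb Z$.*

Parts (a) and (c) are the main theorem of [BS2] (Theorem 6.3) together with its local version. Part (b) is Theorem 6.1 there. Numbering refers to the 2019 preprint.

**Earlier proofs.** The known proofs of (a) apply the index to the iterates of one torus. These iterates need not be polyhedral, and this has been handled in two ways.

- In [BS2], $f$ is replaced by a new homeomorphism that is PL off $K$ and still has $K$ as an attractor. Bing's relative approximation theorem is then used to compare indices.
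- Montealegre Macías and Sánchez-Gabites [MS] extend Schubert's theory of the index to tame tori, and use Moise's theorem that semilocally tame sets are tame.

The necessity in (b) has had a separate and longer proof. In [BS2] it combines the characterization of flow attractors by weak tameness [Sa] with duality, the Schoenflies theorem and a concentricity theorem of Edwards. An alternative route ([BS1], summarized in [BS3, §2]) takes a cross-section of the flow, shows it is a surface using the theory of homology manifolds, and proves that it bounds a solid torus.

**What is new.** Lemma 2 replaces all of these steps. To prove (a), it is enough to show that only finitely many primes divide the $N_j$. For that we may approximate each iterate $f^n$ separately. The resulting tori need not be nested or form an orbit of any map. The same lemma, applied to a short-time map of a flow, gives the necessity in (b).

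The sufficiency in (b) uses classical ideas and is written out in Section 4. Section 5, which is not needed for Theorem 1, treats the non-attracting examples of [BS2] with a new index computation.

## 2. Classical tools

Besides elementary PL topology, we use four classical facts. All four are also used in [BS2], where the first two are needed just to define $\mathcal N(K)$.

- **(S)** For tori $V_2\Subset V_1\Subset V_0$, we have $N(V_2,V_0)=N(V_2,V_1)\,N(V_1,V_0)$ [Sch, Satz 3, p. 175].
- **(M)** If $U\subset\mathbb R^3$ is open, $f:U\to\mathbb R^3$ is an embedding and $\varepsilon>0$, there is a PL homeomorphism $h:U\to f(U)$ with $|h-f|<\varepsilon$ [Mo, Theorem 1, p. 253].
- **(G)** Knot genus is additive under connected sum, and only the unknot has genus $0$ [L, Chapter 2].
- **(R)** If tori $W\Subset V$ have a common core, then $V\setminus\operatorname{int}W\cong\partial V\times[0,1]$ [RS, Corollary 3.18].

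In (M), let $B\subset U$ and $C$ be compact. Each of the relations $f(B)\Subset C$ and $C\Subset f(B)$ *persists* when $f$ is replaced by $h$, provided $\varepsilon$ is small. This is clear for the first. For the second, if $h(x)\in C$, then $f(x)$ is within $\varepsilon$ of $C$. Hence $f(x)\in f(\operatorname{int}B)$, and so $x\in\operatorname{int}B$. In particular, topological and polyhedral neighbourhoods define the same cellular sets and the same toroidal sets.

Fix a standard basis of a toroidal set $K$. If $N_j=0$, a meridian disc of $T_j$ can be pushed off $T_{j+1}$, and cutting along it leaves a 3-cell between the two tori. Since $K$ is not cellular, we may drop finitely many terms and assume that all $N_j\ge1$.

Call a torus $V$ *small* if $K\Subset V\Subset T_0$, and put $s(V)=N(V,T_0)$. By (S),
$$s(W)=N(W,V)\,s(V)\qquad\text{for small tori } W\Subset V. \tag{1}$$
Each $s(V)$ therefore divides some $s(T_j)=N_0\cdots N_{j-1}$, so all the numbers in (1) are positive. Identifying the $j$th copy of $\mathbb Z$ with $s(T_j)^{-1}\mathbb Z$ gives
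$$\mathcal N(K)\cong\bigcup_{j\ge1}\frac1{N_0\cdots N_{j-1}}\mathbb Z=\bigcup_{V\text{ small}}\frac1{s(V)}\mathbb Z. \tag{2}$$
A tail of any other standard basis gives the same right-hand side, so $\mathcal N(K)$ does not depend on the basis. We also see that $\mathcal N(K)\cong\mathbb Z$ if and only if $N_j=1$ for all large $j$.

## 3. The divisibility lemma

**Lemma 2.** *Let $K$ be a toroidal attractor of a local homeomorphism $f$. Let $A,B$ be small tori in its basin with*
$$A\Subset B\quad\text{and}\quad A\Subset f(B),$$
*and put $m=N(A,B)$. Then $\mathcal N(K)\cong\mathbb Z[1/d]$ for some divisor $d$ of $m$. If $f$ is a homeomorphism of $\mathbb R^3$, then also $g(K)\le g(B)$.*

*Proof.* For $n=0,1,2,\dots$ in turn, use (M) to choose a PL approximation $h_n$ of $f^n$ on the basin, with error less than $2^{-n}$. Put $A_n=h_n(A)$ and $B_n=h_n(B)$. We can take $h_n$ so close to $f^n$ that
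$$K\Subset A_n\Subset f^{n+1}(B)\qquad\text{and, if } n\ge1,\qquad A_{n-1}\Subset B_n .$$
Indeed, with $f^n$ in place of $h_n$, the first condition follows from $K\Subset A\Subset f(B)$, and the second was arranged at the previous step. Both conditions persist under approximation.

The neighbourhoods $B_n$ shrink to $K$, because the $f^n(B)$ do. So they are small for all $n\ge n_0$, say. Since $h_n$ is PL, $N(A_n,B_n)=m$. The torus $A_n$ lies inside both $B_{n+1}$ and $B_n$, so (1) gives
$$s(B_{n+1})\ \big|\ s(A_n)=m\,s(B_n)\qquad(n\ge n_0). \tag{3}$$

Hence $s(B_n)$ divides $c\,m^n$, where $c=s(B_{n_0})$. Every $T_j$ contains $B_n$ in its interior for large $n$, and then $N_0\cdots N_{j-1}=s(T_j)$ divides $c\,m^n$ too. Thus only finitely many primes divide any of the $N_j$, and a prime that divides infinitely many of them divides $m$.

Let $d$ be the product of the primes that divide infinitely many $N_j$. After dropping finitely many terms of the basis, no other prime occurs, and (2) gives $\mathcal N(K)\cong\mathbb Z[1/d]$.

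If $f$ is a homeomorphism of $\mathbb R^3$, apply (M) on all of $\mathbb R^3$. Then $g(B_n)=g(B)$ for every $n$, so $g(K)\le g(B)$. ∎

**Proof of Theorem 1(a).** Take a small torus $B$ in the basin and a small torus $A\Subset B\cap f(B)$. Apply Lemma 2. ∎

**Proof of necessity in Theorem 1(b).** Let $K$ be an attractor of a flow $\varphi$, and take a small torus $B$ in the basin. Removing a thin collar of $\partial B$ gives a small torus $A$ with $N(A,B)=1$. For $t>0$ close to $0$ we have $\varphi_{-t}(A)\Subset B$, that is, $A\Subset\varphi_t(B)$. Lemma 2 with $f=\varphi_t$ and $m=1$ gives $\mathcal N(K)\cong\mathbb Z$ and $g(K)<\infty$. ∎

**Remark.** The method also gives a standard basis with constant indices, as in [BS2]. Pass to an iterate so that $f(B)\Subset B$. Shrink and enlarge $B$ by thin collars, and apply a close PL approximation of $f$ to the two resulting tori. This gives small tori with
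$$A\Subset f(B)\Subset A'\Subset B,\qquad N(A,A')=1.$$
When choosing $h_n$, require also that $f^{n+1}(B)\Subset h_n(A')$ and, for $n\ge1$, that $B_n\Subset h_{n-1}(A')$. Then $A_n\Subset B_{n+1}\Subset h_n(A')\Subset B_n$. By (S), $N(A_n,B_{n+1})=1$, and so $N(B_{n+1},B_n)=m$ for all $n$.

## 4. Constructing the flow

The next lemma is classical; compare [Sch, Satz 2, p. 171].

**Lemma 3.** *If $N(W,V)=1$, then $g(W)\ge g(V)$. If equality holds, then $V\setminus\operatorname{int}W\cong\partial V\times[0,1]$.*

*Proof.* Let $\gamma$ be a core of $W$, and thicken a meridian disc of $V$ that meets $\gamma$ once. This gives PL coordinates $V=D^2\times S^1$ and an arc $I\subset S^1$ with $\gamma\cap(D^2\times I)=\{0\}\times I$. Let $I'$ be the complementary closed arc, and let $Q$ be the ball $D^2\times I'$.

The curve $\gamma$ is obtained from the core $\{0\}\times S^1$ by replacing the unknotted arc $\{0\}\times I'$ of $Q$ with $\gamma\cap Q$. So $\gamma$ is the connected sum of that core and the knot $J$ tied in $\gamma\cap Q$. By (G), $g(W)=g(V)+g(J)$.

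If $g(W)=g(V)$, then $J$ is trivial. The arc $\gamma\cap Q$ is then unknotted, so a PL homeomorphism of $Q$ fixing $\partial Q$ carries $\{0\}\times I'$ onto it. Hence $\gamma$ is also a core of $V$, and (R) applies. ∎

**Proof of sufficiency in Theorem 1(b).** Suppose $g(K)<\infty$ and $\mathcal N(K)\cong\mathbb Z$. Choose a standard basis of bounded genus. For large $j$ we have $N_j=1$, so by Lemma 3 the sequence $g(T_j)$ is eventually nondecreasing, and hence eventually constant. After dropping finitely many terms, every $T_j\setminus\operatorname{int}T_{j+1}$ is therefore a product. Stacking these products gives a homeomorphism
$$e:\Sigma\times[0,\infty)\to T_0\setminus K,\qquad e(\Sigma\times[j,\infty))=T_j\setminus K,$$
where $\Sigma=\partial T_0$.

We flow along the second factor, slowing down in the standard way (see [BS3, §2.1]). The map $e$ is uniformly continuous on each $\Sigma\times[j,j+1]$. So there is an increasing sequence $(r_k)_{k\in\mathbb Z}$, with limits $0$ and $\infty$, such that
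$$\max_{x\in\Sigma}\ \operatorname{diam}\,e(\{x\}\times[r_k,r_{k+1}])\to0\qquad\text{as }|k|\to\infty. \tag{4}$$
Choose an increasing homeomorphism $r:\mathbb R\to(0,\infty)$ with $r(k)=r_k$. On the open set $\Omega=\operatorname{int}T_0\setminus K$, define
$$\varphi_t\big(e(x,r(u))\big)=e(x,r(u+t)),$$
and let $\varphi_t$ fix every other point of $\mathbb R^3$.

If points $e(x,r(u))$ approach a point outside $\Omega$, then $|u|\to\infty$. By (4), their displacement under $\varphi_t$ tends to $0$, uniformly for bounded $t$. So $\varphi$ is a continuous flow. Each $T_j$ is positively invariant and eventually absorbs every compact subset of $\operatorname{int}T_0$. Hence $K$ is an attractor. ∎

**Proof of Theorem 1(c).** Lemma 2, applied as in (a), gives $g(K)<\infty$. Now use (b). ∎

This completes the proof of Theorem 1.

## 5. The families of non-attractors

The curves in the next lemma are of the kind used in [BS2], where their index is obtained from the chamber theorem of [AGRW]. We compute it directly. The idea of labelling meridians by reflections is borrowed from work on meridional rank, such as [BBK].

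**Lemma 4.** *Let $n\ge1$, $0\le w\le n$ and $w\equiv n\pmod 2$. The standard torus $V$ contains a curve $\gamma$ that is unknotted in $\mathbb R^3$ and has winding number $w$ and geometric index $n$ in $V$.*

*Proof.* View $V$ as a thickened planar annulus. Draw $n$ concentric circles in the annulus, oriented so that their signs add up to $w$. Join each pair of adjacent circles in a small box, placing the boxes in disjoint angular sectors. In each box, replace the two parallel arcs by:

- one crossing, if their orientations agree;
- a clasp (two hooked U-turns, with two crossings), if they differ.

The result is an oriented knot $\gamma$ of winding number $w$. The innermost circle and its box form a connected summand with at most two crossings, which is trivial. Removing it and repeating shows that $\gamma$ is unknotted. A radial disc $D$ missing the boxes meets $\gamma$ in $n$ points, so the index is at most $n$.

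For the lower bound, cut along $D$. By van Kampen's theorem, $\pi_1(V\setminus\gamma)$ is obtained from the Wirtinger presentation of the resulting tangle by adding a generator $\tau$ and relations $\tau x_i\tau^{-1}=y_i$. Here $x_i$ and $y_i$ are the meridians in position $i$ at the two ends.

Label the $n$ initial strands by an orthonormal basis of $\mathbb R^n$, and proceed around the annulus. At a single crossing, each strand keeps its label. At a clasp whose first U-turn has ends labelled $u$ and $v$, label the ends of the second by $(u+v)/\sqrt2$ and $(u-v)/\sqrt2$. Between boxes, the labels always form an orthonormal basis.

Send the meridian of an arc labelled $u$ to the reflection $R_u$ in $u^\perp$. The Wirtinger relation at a single crossing holds because the two reflections commute. The two relations at a clasp hold because:

- conjugation by either $R_u$ or $R_v$ exchanges $R_{u+v}$ and $R_{u-v}$;
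- conjugation by either $R_{u+v}$ or $R_{u-v}$ exchanges $R_u$ and $R_v$.

Send $\tau$ to the orthogonal map taking the initial basis to the final one. This defines a homomorphism $\pi_1(V\setminus\gamma)\to O(n)$. It sends the meridian $\partial D=x_1^{\pm1}\cdots x_n^{\pm1}$ of $V$ to $-\mathrm{Id}$.

A meridian disc of $V$ meeting $\gamma$ transversally in $k$ points therefore expresses $-\mathrm{Id}$ as a product of $k$ reflections. Such a product fixes a subspace of dimension at least $n-k$ pointwise. Hence $k\ge n$. ∎

**Theorem 5** ([BS2, Theorems 6.10 and 6.11]). *Let $H=\varinjlim(\mathbb Z\xrightarrow{w_0}\mathbb Z\xrightarrow{w_1}\cdots)$ with all $w_j\ge0$. Each of the following classes contains uncountably many sets, no two ambient homeomorphic, none of which is an attractor of a local homeomorphism:*

1. *toroidal sets of genus $0$ with $\check H^1(K;\mathbb Z)\cong H$;*
2. *toroidal sets of genus $1$ with $\check H^1(K;\mathbb Z)=0$.*

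*Proof.* Let $P(K)$ be the set of primes dividing infinitely many $N_j$. By (S), $p\in P(K)$ if and only if every neighbourhood of $K$ contains tori $A,B$ with $K\Subset A\Subset B$ and $p\mid N(A,B)$. By (M), ambient homeomorphisms preserve this condition. The proof of Lemma 2 shows that $P(K)$ is finite for an attractor. So it suffices to realize, in each class, any infinite set $\{p_0,p_1,\dots\}$ of odd primes as $P(K)\setminus\{2\}$.

Given $T_j$, we choose a PL homeomorphism $V\to T_j$ and a pair $(w,n)$. We let $T_{j+1}$ be the image of a thin regular neighbourhood of the corresponding curve from Lemma 4. Put $K=\bigcap T_j$. By continuity of Čech cohomology, $\check H^1(K;\mathbb Z)$ is the direct limit defined by the winding numbers.

The set $K$ is toroidal. Otherwise, some $T_j$ would lie in a polyhedral 3-cell in $\operatorname{int}T_0$. Such a cell can be shrunk by an ambient isotopy of $T_0$, so it misses some meridian disc. This would give $N(T_j,T_0)=0$, contrary to (S).

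For class 1, take $T_0=V$ and use the pairs $(w_j,n_j)$, where $n_j=(p_0\cdots p_j)^{w_j+1}$ if $w_j$ is odd, and $n_j$ is twice this number if $w_j$ is even. Inductively $T_j$ is unknotted, so we can choose $V\to T_j$ to extend to a PL homeomorphism of $\mathbb R^3$. Then $T_{j+1}$ is unknotted too, and $g(K)=0$.

For class 2, take $T_0$ knotted. Use the pair $(0,2)$ for even $j$ and $(1,p_0\cdots p_j)$ for odd $j$. The $(0,2)$ curve is the Whitehead pattern, which bounds a Seifert surface of genus one inside $V$. So $g(K)\le1$. Every small torus has nonzero index in the knotted torus $T_0$, and is therefore knotted [Ro, Corollary 10, p. 113]. So $g(K)=1$.

In both cases the cohomology is as required, and $P(K)\setminus\{2\}=\{p_0,p_1,\dots\}$. ∎
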